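# Unmating rational maps that are not postcritically finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that every sufficiently high iterate of a postcritically finite rational map with Julia set $\widehat{\mathbb C}$ is a mating of two polynomials. We prove the same conclusion with postcritical finiteness replaced by non-recurrence of the critical points. The maps covered form a set of full Hausdorff dimension in every degree. The hypothesis on the critical points cannot be dropped altogether.

## 1. Introduction

Let $P_+,P_-$ be monic polynomials of degree $D\ge2$ with connected, locally connected filled Julia sets $K_\pm$. Let $\sigma_\pm:\mathbb T=\mathbb R/\mathbb Z\to\partial K_\pm$ be their Carathéodory loops. Their *topological mating* is the map they induce on the quotient of $K_+\sqcup K_-$ by the equivalence relation generated by $\sigma_+(t)\sim\sigma_-(-t)$. No closure is taken. A rational map of degree $D$ *is a mating* if it is topologically conjugate to such a map.

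**Known results.** The following is the main theorem of [Me1]. It rests on the invariant Peano curves of [Me2].

**Theorem (Meyer).** *If $f$ is a postcritically finite rational map with $J(f)=\widehat{\mathbb C}$, then every sufficiently high iterate of $f$ is a mating.*

Meyer also proved versions for expanding Thurston maps, and showed that $f$ or $f^2$ suffices when there are three postcritical points [Me3]. Unmating algorithms are studied in [Me3, Wi], and the structure of the resulting curves and laminations in [CL, Lo, AHLZ]. These unmating results all assume a finite postcritical set. Some special families with infinite postcritical set and nonempty Fatou set are known to be matings [YZ, AY]. To my knowledge, Meyer's theorem has remained the most general one for rational maps with $J(f)=\widehat{\mathbb C}$. Whether postcritical finiteness is needed is asked, for the Peano curve, in [Me2].

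**New results.** A point is *recurrent* if it belongs to its own $\omega$-limit set.

**Theorem A.** *Let $f$ be a rational map of degree at least two with $J(f)=\widehat{\mathbb C}$ and no recurrent critical point. Then every sufficiently high iterate $F=f^n$ is a mating of two polynomials of degree $D=\deg F$. Both polynomials have dendrite Julia sets and no recurrent critical points.*

*Moreover, there is a continuous surjection $\gamma:\mathbb T\to\widehat{\mathbb C}$, with fibres of bounded cardinality, such that $\gamma(Dt)=F(\gamma(t))$.*

These are exactly the semi-hyperbolic rational maps with Julia set the sphere. Nothing is assumed about the size or topology of the postcritical set. Critical points may be multiple, and one critical orbit may accumulate on another critical point.

By Thurston rigidity, Meyer's theorem concerns countably many conjugacy classes together with the flexible Lattès families. Theorem A applies to every Misiurewicz map whose critical points all lie in the Julia set. By Gauthier [G], these maps already have full Hausdorff dimension $4d+2$ in the space of rational maps of degree $d$.

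**Proposition B.** *There is a quadratic rational map with Julia set $\widehat{\mathbb C}$ none of whose iterates is a mating.*

**Method.** Meyer starts from a Jordan curve through the postcritical set, which need not exist here. We use only the critical values of $f^n$. There are $O(n)$ of them, while pullbacks shrink exponentially, so they can be surrounded by collars that are many tiles wide.

A spanning tree of tiles then gives a branched covering $M$ with a completely invariant circle, and an approximate semiconjugacy from $M$ to $f^n$ (§5). Finitely many rounds of surgery make the semiconjugacy exact (§6). Non-recurrence lets us order the rounds so that none disturbs the critical orbits already treated. Kiwi's realization theorem supplies the polynomials (§7).

The use of a spanning tree of white tiles is Meyer's idea [Me2]. The iteration in §4 is a localized form of the pullback argument of Rees and Shishikura [S2].

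## 2. Tools

Distances are spherical unless stated otherwise. A *disc* is an open topological disc unless it is called closed. Branched coverings and homeomorphisms of surfaces preserve orientation. A *pullback of order $k$* of a domain $O$ is a component of $f^{-k}(O)$.

We use three known theorems.

**(S)** ([Ma, CJY]; see also [HP, §4.2].) For $f$ as in Theorem A there are $r>0$, $C\ge1$, $\lambda\in(0,1)$ and $L\in\mathbb N$ with the following property. Every pullback of order $k$ of a round disc of radius at most $r$ has diameter at most $C\lambda^k$, and $f^k$ has degree at most $L$ on it.

By decreasing $r$ we can make all these pullbacks as small as we wish. They are then discs, since each contains at most one critical value of $f$.

**(LC)** ([CJY].) If a polynomial has connected Julia set, no parabolic cycle and no recurrent critical point in its Julia set, then its Julia set is locally connected.

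**(K)** ([K, Theorems 1 and 2].) Let $\sim$ be a closed equivalence relation on $\mathbb T$ with finite, pairwise unlinked classes. Suppose that $t\mapsto Dt$ maps each class onto a class and respects the cyclic successor relation within classes. Suppose also that $\mathbb T/\!\sim$ contains no simple closed curve. Then there is a monic polynomial of degree $D$, with connected Julia set and no irrationally neutral cycle, for which $s\sim t$ if and only if $s,t$ are joined by a finite chain of angles whose consecutive prime end impressions intersect.

Kiwi excludes only "rotation curves", which are particular simple closed curves in the quotient.

A map between oriented spheres is called *monotone* if it is continuous, has degree one and has connected fibres. Under such a map, preimages of connected sets are connected. Hence fibres do not separate, and preimages of discs are discs. Uniform limits of monotone maps are monotone [Wh].

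We also use two standard facts about a proper branched covering between discs. Components of the preimage of a subdisc are discs. The preimage of a non-separating continuum containing all critical values is connected.

**Lemma 2.1.** *Let $F$ be an iterate of $f$, let $M:X\to X$ be a branched covering of a sphere, and let $g,h:X\to\widehat{\mathbb C}$ be monotone. Let $O$ be a domain and $O'$ a component of $F^{-1}(O)$. Suppose $Fg=hM$ on $g^{-1}(O')$. Then $M:g^{-1}(O')\to h^{-1}(O)$ is proper and has the same degree as $F|_{O'}$. If $F|_{O'}$ is unbranched, then $(M,g)$ identifies $g^{-1}(O')$ with the fibre product $\{(x,z)\in X\times O':h(x)=F(z)\}$.*

*Proof.* The map $hM=Fg:g^{-1}(O')\to O$ is proper, so the restriction of $M$ is proper. Degrees of proper maps between connected oriented surfaces multiply, and the restrictions of $g$ and $h$ have degree one. For the last assertion, apply this to evenly covered discs in $O$. ∎

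**Lemma 2.2.** *Let $O,O'$ be closed discs, $e$ a crosscut of $O$, and $p:\partial O'\to\partial O$ an orientation-preserving covering. Let $e'$ be a union of disjoint crosscuts of $O'$ with set of endpoints $p^{-1}(e\cap\partial O)$. Choose an interior point on each side of $e$. Then $p$ extends to a branched covering $O'\to O$ with $p^{-1}(e)=e'$ and no critical values except the chosen points.*

*Proof.* An even number of endpoints lie between the two ends of a crosscut, so these ends lie over different ends of $e$. Map each crosscut homeomorphically onto $e$. The boundary of each complementary region now covers the boundary of one side of $e$. Extend by coning. ∎

## 3. Zones and patches

Until the end of §7, $f$ is as in Theorem A.

**Ordering the critical points.** Write $c'\prec c$ if $c'$ lies in the closure of $\{f^k(c):k\ge1\}$. This relation on critical points is transitive, and it is irreflexive by non-recurrence. So we can list the critical points as $c_1,\dots,c_\nu$ in such a way that the forward invariant set
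$$\mathcal P_j=\overline{\{f^k(c_i):k\ge1,\ i\le j\}}$$
contains none of $c_j,\dots,c_\nu$. Put $\mathcal P_0=\emptyset$.

Since $c_\nu\notin\mathcal P_\nu$, a Möbius conjugation puts $\mathcal P_\nu$ in the square $(\frac14,\frac34)^2$. Fix $0<\delta<1/10$ with
$$\operatorname{dist}(\mathcal P_j,c_i)>2\delta\qquad(i\ge j).\tag{1}$$
Choose the constants in (S) so that all the pullbacks there are discs of diameter less than $\delta$. Put $a=r/(4L)$.

**Parameters.** We choose large integers $m,\ell,n$ in this order. *Constants implied by $O(\cdot)$ never depend on $m,\ell,n$.*

- We take $m$ so large that each of the finitely many bounds $O(\lambda^m)$ below is less than $a$.
- We take $\ell\ge2$ so large that every closed rectangle in $[0,1]^2$ with sides at most $2/\ell$ lies in a round $r$-disc and contains at most one critical value of $f^m$.
- Finally, $n$ is any sufficiently large integer.

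Put
$$F=f^n,\qquad F_1=f^{n-m},\qquad w=n^{-2},\qquad \varepsilon=C\lambda^{n-m}.$$
Then $\varepsilon/w\to0$ as $n\to\infty$. The set $V$ of critical values of $F$ has at most $\nu n$ points.

**An auxiliary metric.** Let $\rho(x,y)$ be the infimum of $\operatorname{diam}F_1(K)$ over continua $K$ containing $x$ and $y$. This metric induces the usual topology, and its open balls are connected. The definition and (S) give:

- **(ρ1)** A $\rho$-ball of radius $b\le r$ lies in a pullback of order $n-m$ of a round $b$-disc. This pullback has diameter at most $\varepsilon$.
- **(ρ2)** A pullback of order $n-m+k$ of a round $r$-disc has $\rho$-diameter at most $C\lambda^k$.

**Zones.** Consider the union of the open $\rho$-balls of radius $a$ about the critical points of $F_1$. Each component contains fewer than $L$ centres. Otherwise $L$ centres would lie in a $\rho$-ball of radius $2aL=r/2$. This contradicts (ρ1), since a branched covering between discs of degree at most $L$ has fewer than $L$ critical points.

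Each component therefore lies in a pullback of order $n-m$ of a round $(r/2)$-disc. Fill in its holes inside that pullback. The resulting small discs are nested or disjoint, and we call the maximal ones *zones*. Each zone is relatively compact in a pullback of order $n-m$ of a round $r$-disc, called its *host*.

**Cells and patches.** Divide $[0,1]^2$ into $\ell^2$ rectangles, with sides between $1/(2\ell)$ and $2/\ell$, by horizontal and vertical lines at Euclidean distance greater than $10w$ from $V$. This is possible because $w\cdot\#V\to0$. The open rectangles are the *cells*.

For a cell $Q$ and $0<t\le10$, let $Q[t]$ be the closed rectangle of points of $Q$ at Euclidean distance at least $tw$ from $\partial Q$. Thus $V\subset\bigcup_Q\operatorname{int}Q[10]$.

A *patch over $Q$* is a component $N$ of $F^{-1}(Q)$. It is a disc, relatively compact in a pullback of order $n$ of a round $r$-disc, called its *host*. The set $N[t]=N\cap F^{-1}(Q[t])$ is a closed disc, and the annulus $N\setminus N[t]$ covers $Q\setminus Q[t]$.

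A patch is *deep* if it contains a critical point of $F_1$, and *shallow* otherwise. By (ρ2), each deep patch lies in a zone. A *site* is a zone or a shallow patch. We define levels as follows.

- The *level* of a zone $Z$ is the largest $j$ such that $c_j\in f^i(Z)$ for some $0\le i<n-m$.
- The level of a shallow patch $N$ is the largest $j$ such that $c_j\in f^i(N)$ for some $0\le i<n$. It is $0$ if there is no such $j$.
- A deep patch has the level of its zone.

**Lemma 3.1.**

1. *A shallow patch contains at most one critical point of $F$.*
2. *If a patch $N$ has level $j$, the critical values of $F|_N$ lie in $\mathcal P_j$.*
3. *The host $H$ of a site of level at least $j$ misses $\mathcal P_j$. So does any pullback $B$ of order at least $n$ of a round $r$-disc such that $B\cap H\neq\emptyset$.*

*Proof.* 1. The critical values of $F|_N$ are critical values of $f^m$, so there is at most one. Hence the covering $N\to Q$ is cyclic.

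2. It suffices to show that $c_{j'}\in f^i(N)$ with $i<n$ implies $j'\le j$. This holds by definition unless $N$ is deep and $i\ge n-m$. In that case an earlier image of $N$ contains one of $c_1,\dots,c_j$, so $f^i(N)$ meets $\mathcal P_j$. Since $\operatorname{diam}f^i(N)<\delta$, (1) gives $j'<j$.

3. We may assume $j\ge1$. For some $i<n$ the set $f^i(H)$ contains a point $c_{j'}$ with $j'\ge j$. The set $f^i(H\cup B)$ has diameter less than $2\delta$, so it misses $\mathcal P_j$. Now use forward invariance. ∎

## 4. Models and the correction lemma

A *model* consists of:

- an oriented sphere $X$ and a Jordan curve $E\subset X$, with closed sides $X_+$ (white) and $X_-$ (black);
- a branched covering $M:X\to X$ of degree $D$ with $M^{-1}(X_\pm)=X_\pm$;
- disjoint closed discs $A_Q$, one for each cell, each meeting $E$ in a single crosscut, whose interiors together contain all critical values of $M$.

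We want a model and a monotone map $h$ with $Fh=hM$.

During the construction some sites will be *unfinished*. A deep patch is unfinished when its zone is. Let $R[t]$ be the union of the sets $N[t]$ over the unfinished patches. It grows as $t$ decreases. A pair $(g,h)$ of monotone maps $X\to\widehat{\mathbb C}$ is *$t$-exact* if
$$Fg(x)=hM(x)\quad\text{whenever }g(x)\notin R[t].$$

For a finite family $\mathcal U$ of disjoint open sets, write $g\equiv h\pmod{\mathcal U}$ if $g^{-1}(U)=h^{-1}(U)$ for each $U\in\mathcal U$, and $g=h$ outside these preimages.

**Lemma 4.1 (correction).** *Suppose the critical values of $F$ on all finished patches lie in $\mathcal P_j$. Let $(g,h)$ be $t$-exact, where $8<t\le9$, and let $g\equiv h\pmod{\mathcal U}$. Suppose each $U\in\mathcal U$ is relatively compact in a disc $H_U$ that has diameter at most $\varepsilon$ and misses $\mathcal P_j$.*

*Then there is a monotone map $h_\infty$ such that $(h_\infty,h_\infty)$ is $(t-O(\varepsilon/w))$-exact and*
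$$\operatorname{dist}(h_\infty,g)=O(\varepsilon),\qquad \rho(h_\infty,g)=O(\lambda^m),\qquad h_\infty=g\ \text{ on }g^{-1}(R[t]).$$

*Proof.* Start with $h_0=h$, $h_1=g$, $\mathcal U_0=\mathcal U$ and $t_0=t$. Suppose that $(h_{k+1},h_k)$ is $t_k$-exact, that $h_{k+1}\equiv h_k\pmod{\mathcal U_k}$, and that each $U\in\mathcal U_k$ is relatively compact in a disc $H_U$ missing $\mathcal P_j$.

For each $U\in\mathcal U_k$, *keep* the components $H'$ of $F^{-1}(H_U)$ that miss $R[t_k]$, and discard the others. A kept component contains no critical point of $F$: those in unfinished patches lie in $R[t_k]$, and the others map into $\mathcal P_j$. So $F:H'\to H_U$ is a homeomorphism. By Lemma 2.1, so is
$$M:h_{k+1}^{-1}(H')\to h_k^{-1}(H_U).\tag{2}$$

Let $\mathcal U_{k+1}$ consist of the sets $U'=H'\cap F^{-1}(U)$ with $H'$ kept, and put $H_{U'}=H'$. The sets $U'$ are disjoint, and each $H'$ misses $\mathcal P_j$. Define
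$$h_{k+2}=(F|_{H'})^{-1}\circ h_{k+1}\circ M\quad\text{on }h_{k+1}^{-1}(U'),$$
and $h_{k+2}=h_{k+1}$ elsewhere.

The two formulas agree on $h_{k+1}^{-1}(\partial U')$, because there $h_kM=Fh_{k+1}\in\partial U$ and hence $h_{k+1}M=h_kM$. So $h_{k+2}$ is continuous, and $h_{k+2}\equiv h_{k+1}\pmod{\mathcal U_{k+1}}$. By (2), its fibres over $U'$ are homeomorphic to fibres of $h_{k+1}$. Its other fibres are unchanged. It is uniformly close to $h_{k+1}$, so it has degree one and is monotone.

A discarded $H'$ meets an unfinished $N[t_k]$, so $H_U$ meets the corresponding $Q[t_k]$. Hence $H'\subset N[t_{k+1}]$ for some
$$t_{k+1}=t_k-O\Big(\max_{U\in\mathcal U_k}\operatorname{diam}H_U/w\Big).$$
The pair $(h_{k+2},h_{k+1})$ is $t_{k+1}$-exact. Indeed, on $h_{k+1}^{-1}(U')$ the equation holds by definition. At any other point $x$ with $h_{k+1}(x)\notin R[t_{k+1}]$, the point $Fh_{k+1}(x)=h_kM(x)$ lies in no member of $\mathcal U_k$, so it equals $h_{k+1}M(x)$.

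For $k\ge1$, the discs $H_U$ with $U\in\mathcal U_k$ lie in pullbacks of order $nk$ of round $r$-discs. Their diameters are at most $C\lambda^{nk}$ and their $\rho$-diameters are at most $C\lambda^{m+n(k-1)}$. So $h_k$ converges uniformly to a monotone map $h_\infty$ with the stated bounds, and $t_k\downarrow t_\infty=t-O(\varepsilon/w)$. Exactness passes to the limit because $R[t_\infty]$ is closed. Finally, no kept component meets $R[t]$, which gives the last assertion. ∎

We shall maintain the following conditions on a model and a monotone map $h$.

- **(I)** $(h,h)$ is $t$-exact, where $9-O(\varepsilon/w)\le t\le 9$.
- **(II)** For every cell, $h(A_Q)\subset Q[4-O(\varepsilon/w)]$ and $h^{-1}(Q[6+O(\varepsilon/w)])\subset\operatorname{int}A_Q$. Also, $h(E)$ is $O(\varepsilon)$-dense in $\widehat{\mathbb C}$.

Condition (II) survives a change of $h$ by $O(\varepsilon)$. For large $n$ it implies
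$$h^{-1}(Q[t])\subset\operatorname{int}A_Q\subset A_Q\subset h^{-1}(Q).\tag{3}$$

**Lemma 4.2.** *Assume (I) and (II). For each patch $N$ over $Q$, the map $M:h^{-1}(N)\to h^{-1}(Q)$ is a proper branched covering of discs. The set $\widehat N=h^{-1}(N)\cap M^{-1}(A_Q)$ is a closed disc containing $h^{-1}(N[t])$.*

*Proof.* Apply Lemma 2.1 to the annuli $N\setminus N[t]$ for all patches over $Q$. Their degrees add up to $D$, so their $h$-preimages exhaust $M^{-1}h^{-1}(Q\setminus Q[t])$. The continuum $M(h^{-1}(N[t]))$ therefore misses $h^{-1}(Q\setminus Q[t])$. By continuity at the boundary of $h^{-1}(N[t])$ it meets $h^{-1}(Q[t])$, so it lies in that set. This proves the first assertion. The second follows from (3), since $\operatorname{int}A_Q$ contains all critical values of $M$ in $h^{-1}(Q)$. ∎

Call $\widehat N$ the *joint* of $N$. The *plates* are the components of the preimage under $M$ of the closed disc $\overline{X_+\setminus\bigcup A_Q}$. They are disjoint closed discs. The boundaries of the joints cut $X_+$ along disjoint crosscuts into plates and parts of joints.

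For a zone $Z$, let $S_Z$ be the union of the joints of its deep patches and all plates meeting those joints. Our last condition is:

- **(III)** For each unfinished zone $Z$, every component of $S_Z$ meets $X_+$ in a connected set, and $h(S_Z)$ lies within $\rho$-distance $O(\lambda^m)$ of the set of critical points of $F_1$ in $Z$.

In particular, $h(S_Z)\subset Z$.

A model and a map $h$ satisfying (I)–(III) form a *state*. The implied constants may grow in each round of §6. This is harmless, since there are only $2\nu+1$ rounds.

## 5. The first state

**Proposition 5.1.** *There is a state in which all sites are unfinished.*

*Proof.* **Step 1: tiles.** Form a comb $\Gamma$ as follows. Its spine is $[0,1]\times\{-1\}$. For each column of cells, with left side on the line $x=x_0$, add the tooth $\{x_0+3w\}\times[-1,1]$. For each cell $Q$, add the horizontal segment $s_Q$ from its tooth to its centre.

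Let $W$ be the closed $w$-neighbourhood of $\Gamma$ in the maximum norm. It is a closed disc, and $\partial W$ meets each $Q[10]$ in one crosscut. Let $p_Q\in\partial W$ be the point at distance $w$ to the right of the centre of $Q$.

Define a branched covering $G$ by keeping $F$ outside the sets $N[10]$, and coning off $F|_{\partial N[10]}$ inside each of them, with the apex mapped to $p_Q$. The closures of the components of $G^{-1}(\widehat{\mathbb C}\setminus\partial W)$ are the *tiles*. Each maps homeomorphically onto a closed side of $\partial W$. Call it white if that side is $W$, and black otherwise. Distinct white tiles meet only at critical points of $G$.

*Every tile has $\rho$-diameter $O(\lambda^m)$.* To see this, join two points on the same side of $\partial W$ by a path on that side made of at most three parts. The first and last parts each lie in a closed cell. The middle part avoids all $Q[10]$ and has spherical length bounded by an absolute constant. In $W$ it runs along two teeth and the spine, and outside $W$ it runs through $\infty$, using vertical grid lines to leave the square. A $G$-lift of such a path is covered by $O(1)$ pullbacks of order $n$ of round $r$-discs, and (ρ2) applies. By (ρ1), tiles have diameter at most $\varepsilon$.

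**Step 2: a spanning tree.** Draw a plane graph with one node inside each white tile. At a critical point of $G$ of degree $q$, number the white tiles cyclically $1,\dots,q$. For $i<q$, join the nodes of tiles $i$ and $i+1$ by an edge that crosses the intervening black tile near the critical point and otherwise stays inside these two tiles.

The white tiles meeting a given tile cover its boundary, so their nodes span a connected subgraph. Consequently the graph is connected, and every path in $\widehat{\mathbb C}$ can be followed at distance $O(\varepsilon)$ by a walk. A closed path can be followed by a closed walk.

Call an edge deep if its critical point lies in a deep patch. The components of the graph formed by all nodes and the deep edges are the *blocks*. A block is a single node or lies in a zone, so it has diameter at most $\varepsilon$. Fix a spanning tree in each block. We make the following choices in the graph with the blocks contracted, and draw each contracted node in $\widehat{\mathbb C}$ as the chosen tree.

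1. From a root node near $(0,-1)$, follow $\Gamma$ by walks to the foot of each $s_Q$. Let $T_0$ be a spanning tree of their union.
2. Continue the walk for $Q$ along $s_Q$. Keep the part starting at its last visit to $T_0$, and erase loops. This gives a simple path $\alpha_Q$ that stays within $O(\varepsilon)$ of $s_Q$, ends near the centre of $Q$, and never moves backwards along $s_Q$ by more than $O(\varepsilon)$.
3. Follow $\partial Q[5]$ by a closed walk $\beta_Q$. It misses $T_0$, and by planarity it meets $\alpha_Q$. Extend $\alpha_Q$ to a spanning tree of $\alpha_Q\cup\beta_Q$.
4. Since $\varepsilon=o(w)$, the graphs $\alpha_Q\cup\beta_Q$ are disjoint, and each meets $T_0$ in one node. So the union of the trees chosen so far is a tree. Extend it to a spanning tree.

Restoring the blocks gives a spanning tree $T$ of the original graph.

By the last property in item 2, every cycle of $\alpha_Q\cup\beta_Q$ lies within $O(\varepsilon)$ of $\partial Q[5]$. As $\beta_Q$ winds once around $Q[6]$, some fundamental cycle winds around $Q[6]$. This cycle has exactly one edge outside $T$. Let $A_Q$ be the closed disc it bounds. Then
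$$Q[6]\subset\operatorname{int}A_Q\subset A_Q\subset Q[4].$$

**Step 3: the curve $E$.** Cut a small tip off each white tile at each critical point. Then add a thin band across the black tile along each edge of $T$. Do all this inside the interiors of the sets $N[10]$. We call this operation *resolving along $T$*.

The result is a closed disc $X_+$ in $X=\widehat{\mathbb C}$, containing $T$ in its interior. Its boundary $E$ is $O(\varepsilon)$-dense. An edge outside $T$ crosses $E$ exactly twice, so $E\cap A_Q$ is a single crosscut.

By Lemma 2.2 there is a branched covering $G_1$, equal to $F$ outside the sets $N[10]$, such that $G_1(N[10])=Q[10]$, $G_1^{-1}(W)=X_+$ and $G_1^{-1}(\partial W)=E$.

**Step 4: the map $M$.** For each $Q$, follow the arc in $T$ from the root towards the end of $\alpha_Q$, stopping at its first point $y_Q$ in $Q[10]$. These arcs form a tree in $\operatorname{int}W\cap\operatorname{int}X_+$.

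Join $y_Q$ to $p_Q$ by an arc whose interior lies in $\operatorname{int}(W\cap Q[10])$ and meets $E$. This is possible because $E$ is $o(w)$-dense. Let $q_Q$ be the first point of this arc on $E$. Adding the subarcs from $y_Q$ to $q_Q$ gives a tree $Y$.

Push $\partial W$ along the remaining subarcs, from $p_Q$ to $q_Q$. This gives a homeomorphism $\psi$, supported in $\bigcup Q[10]$, with $\psi(p_Q)=q_Q$ and the following property. Both $\psi(W)$ and $X_+$ contain $Y$, and their boundaries meet $Y$ exactly in the leaves $q_Q$.

When the sphere is cut open along $Y$, these two boundaries become inscribed topological polygons with the same vertices. Hence there is a homeomorphism $\varphi$ fixing $Y$ pointwise with $\varphi\psi(W)=X_+$. By the Alexander trick, $\varphi$ is isotopic to the identity relative to $Y$.

Precompose $\psi$ with a homeomorphism, supported in $\bigcup Q[9]$, that preserves $W$, fixes each $p_Q$ and shrinks $Q[10]$ towards $p_Q$. In this way we arrange also that
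$$\varphi\psi(Q[10])\subset Q[10].\tag{4}$$
Then $M=\varphi\psi G_1$, with $E$ and the discs $A_Q$, is a model.

**Step 5: the map $h$.** The critical values of $\psi G$ lie in $Y$. Lifting the isotopy gives a homeomorphism $g$ with
$$\psi G\,g=\varphi\,\psi G.$$
It fixes $(\psi G)^{-1}(Y)$ pointwise and preserves each complementary component. Let $\mathcal U$ be the family of these components. Each lies in the union of a black tile and the white tiles meeting it, so it has $\rho$-diameter $O(\lambda^m)$. By (ρ1), each is relatively compact in a disc of diameter at most $\varepsilon$. Also $g\equiv\mathrm{id}\pmod{\mathcal U}$.

The pair $(g,\mathrm{id})$ is $9$-exact. Indeed, if $Fg(x)\notin\bigcup Q[9]$, then $Fg(x)=\psi Gg(x)=\varphi\psi G(x)$. By (4), $G(x)\notin\bigcup Q[10]$. Hence $G(x)=G_1(x)$ and $Fg(x)=M(x)$.

Apply Lemma 4.1 with $j=0$, and call the resulting map $h$. It satisfies (I). It is $O(\varepsilon)$-close to the identity, so it satisfies (II).

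By (4), $M^{-1}(A_Q)=(\varphi\psi G)^{-1}(A_Q)$. Both $g$ and $h$ fix the apex of each patch $N$. So $\widehat N$ is the component of this set containing that apex, and $\widehat N\supset N[10]$. The plates are the white tiles with their parts in the joints removed.

The components of the sets $S_Z$ thus correspond to the nontrivial blocks. Each meets $X_+$ in a connected set, because $T$ contains a spanning tree of the block. The distance bound in (III) follows from $h(\widehat N)\subset N$, Step 1, and $\rho(h,\mathrm{id})=O(\lambda^m)$. ∎

## 6. Finishing the sites

We finish the sites in $2\nu+1$ rounds. The first treats the shallow patches of level $0$. Then, for $j=1,\dots,\nu$, one round treats the shallow patches of level $j$ and the next treats the zones of level $j$. The sites treated in one round are pairwise disjoint.

**Proposition 6.1.** *If there is a state before a round, there is a state after it.*

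*Proof.* Let $j$ be the level of the round and $\mathcal U$ its family of sites. All unfinished sites have level at least $j$.

**Step 1: $\mathcal P_j\subset h(E)$.** Let $v\in\mathcal P_j$, and let $B_k$ be the component of $F^{-k}(B(F^k(v),r))$ containing $v$. The sets $B_k,F(B_k),\dots,F^{k-1}(B_k)$ meet $\mathcal P_j$. By Lemma 3.1(3), they miss all unfinished patches. By Lemma 2.1, $M^k$ maps $h^{-1}(B_k)$ onto $h^{-1}(B(F^k(v),r))$, which meets $E$ by (II). As $M^{-1}(E)=E$, the set $B_k$ meets $h(E)$. Since $\operatorname{diam}B_k\to0$, we get $v\in h(E)$.

For each $v\in V\cap\mathcal P_j$ choose $u_v\in E$ with $h(u_v)=v$. By (3), $u_v\in\operatorname{int}A_Q$ when $v\in Q$.

Now cut $X$ along $E$ and insert a collar $E\times[-1,1]$, on which $M$ acts as $M|_E\times\mathrm{id}$. Let $\pi$ collapse the collar. Replace $E$, $h$, $A_Q$, $u_v$ by $E\times\{0\}$, $h\pi$, $\pi^{-1}(A_Q)$, $(u_v,0)$. We still have a state, and $h$ is now constant on an arc crossing $E$ at $u_v$.

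**Step 2: making a patch exact.** Let $N$ be a patch over $Q$ that is to be finished in this round. The set $V_N$ of critical values of $F|_N$ lies in $\mathcal P_j$, by Lemma 3.1(2). Put $\Omega=h^{-1}(Q)$.

The fibre product of $h$ and $F|_N$ over $Q\setminus V_N$ is a finite covering of $\Omega\setminus h^{-1}(V_N)$. The sets $h^{-1}(v)$ are disjoint non-separating continua, so the inclusion
$$\Omega\setminus h^{-1}(V_N)\subset\Omega\setminus\{u_v:v\in V_N\}$$
induces an isomorphism of fundamental groups. The covering therefore extends to a branched covering $M_0:\widetilde\Omega\to\Omega$, branched only over the points $u_v$.

Let $B$ be a small disc about $v\in V_N$. The components of $M_0^{-1}(h^{-1}(B))$ correspond to those of $N\cap F^{-1}(B)$, with the same degrees. Each contains exactly one preimage of $u_v$ and exactly one component of $M_0^{-1}(h^{-1}(v))$. Send the latter to the corresponding preimage of $v$.

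This extends the second projection of the fibre product to a continuous proper surjection $g_0:\widetilde\Omega\to N$ with connected fibres, such that $Fg_0=hM_0$. In particular $\widetilde\Omega$ is connected. It is a disc by the Riemann–Hurwitz formula, since $M_0$ and $F|_N$ have the same degree and the same local degrees.

Over $h^{-1}(Q\setminus Q[t])$, both $(M_0,g_0)$ and $(M,h)|_{h^{-1}(N)}$ are the same fibre product, by Lemma 2.1. By (3) this region contains $\Omega\setminus\operatorname{int}A_Q$. So we can cut out the joint $\widehat N$, glue in the closed disc $M_0^{-1}(A_Q)$, and identify the new disc with $\widehat N$ relative to its boundary.

Do this for all patches of the round. We obtain a branched covering $M_0:X\to X$ and a monotone map $g_0$, equal to $M$ and $h$ outside the treated joints. They satisfy $g_0(\widehat N)\subset N$ and
$$Fg_0=hM_0\quad\text{on }h^{-1}(N)\text{ for each treated }N.\tag{5}$$

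**Step 3: moving the critical values off $E$.** Let $x$ be a critical point of $M_0$ in a treated joint, with $M_0(x)=u_v$. Take a small closed rectangle $O$ about $u_v$ in the collar. Take a vertical segment $I\subset\operatorname{int}O$ crossing $E$ at $u_v$, so that $h(I)=\{v\}$. Let $O'$ be the component of $M_0^{-1}(O)$ containing $x$.

Choose any system of disjoint crosscuts of $O'$ with set of endpoints $M_0^{-1}(E)\cap\partial O'$. By Lemma 2.2 we can replace $M_0|_{O'}$ by a branched covering $M_1$ with the same boundary values, with critical values only at the ends of $I$, and with the chosen system as the preimage of $E$.

Over $O\setminus I$ the two maps are isomorphic coverings. So there is a homeomorphism
$$\kappa:O'\setminus M_1^{-1}(I)\to O'\setminus M_0^{-1}(I),\qquad M_0\kappa=M_1,$$
equal to the identity on $\partial O'$. The two removed sets are trees, and $g_0$ is constant on the second. Put $g_1=g_0\kappa$ off the first tree and $g_1=g_0(x)$ on it. Since $\kappa$ becomes a homeomorphism of discs when the trees are collapsed, $g_1$ extends by $g_0$ to a monotone map.

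Do this at every such $x$. The resulting maps $M_1,g_1$ satisfy (5), and $M_1$ has no critical value on $E$.

**Step 4: restoring the invariant curve.** We choose the crosscuts in Step 3 so that there is a homeomorphism $\xi$ with
$$\xi(X_+)=M_1^{-1}(X_+),$$
supported in the disjoint discs $h^{-1}(U)$, $U\in\mathcal U$.

*Shallow round.* By Lemma 3.1(1), $M_0^{-1}(E)\cap\widehat N$ is a star or an arc. Choose the crosscuts so that its endpoints are paired as they are by $E\cap\widehat N$. Then $\xi$ can be taken to be supported in the treated joints.

*Zone round.* Let $Z\in\mathcal U$ and let $S$ be a component of $S_Z$. In each joint $\widehat N$ of $S$, the set $M_0^{-1}(X_+)\cap\widehat N$ is connected, because all critical values of $M_0|_{\widehat N}$ lie on the crosscut $E\cap A_Q$. Hence $M_0^{-1}(X_+)\cap S$ is a connected union of closed discs, one for each plate of $S$, which touch only at critical points.

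Form the graph of these discs as in §5, and resolve along any spanning tree. This determines the crosscuts in Step 3 and makes $M_1^{-1}(X_+)\cap S$ a closed disc.

By (III), $X_+\cap S$ is also a closed disc. The rest of $X_+$ is attached to it along crosscuts in the boundaries of the plates of $S$. We pass from $X_+$ to $M_1^{-1}(X_+)$ by changing one component $S$ at a time. Each change replaces a subdisc by another disc attached along the same arcs, so it again produces a closed disc.

It remains to realize one such change by a homeomorphism supported in $h^{-1}(Z)$. Take a thin regular neighbourhood of $S$ in the disc $h^{-1}(Z)$, and fill in its holes to get a closed disc $\Delta$. Every white arc of $\partial\Delta$ is joined within the white part of $\Delta$ to the white part of $S$. So, both before and after the change, all white arcs of $\partial\Delta$ are joined to one another in the white part of $\Delta$.

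Neither boundary curve is contained in $\Delta$. Indeed, by (II) the connected set $E$ has points outside the preimages of all zones, and nothing is changed there. Thus each curve meets $\Delta$ in disjoint crosscuts, and in both cases these join the two ends of each black arc of $\partial\Delta$. A homeomorphism supported in $\Delta$ carries one system to the other. Composing these homeomorphisms gives $\xi$.

**Step 5: correction.** Put $M'=M_1\xi$ and $g=g_1\xi$. Then $M'$ is a model with the same $E$ and $A_Q$. Declare the sites in $\mathcal U$ finished. By (I) and (5), the pair $(g,h)$ is $t$-exact for $M'$. Moreover, $g\equiv h\pmod{\mathcal U}$.

All finished patches have level at most $j$. By Lemma 3.1, Lemma 4.1 applies with the hosts as the discs $H_U$. It gives a map $h_\infty$ satisfying (I). As $\operatorname{dist}(h_\infty,h)=O(\varepsilon)$, condition (II) persists.

Let $Z$ be a zone that is still unfinished. In a zone round, $M'=M$ and $g=h$ on $h^{-1}(Z)$. In a shallow round, $M$ changes only inside shallow joints, each of which still maps onto its $A_Q$, and $\rho(g,h)\le C\lambda^m$. In both cases the plates and joints that make up $S_Z$ are unchanged. Each of these joints still belongs to the same patch $N$, since $h_\infty=h$ on $h^{-1}(N[t])\subset\widehat N$. Finally, $\rho(h_\infty,h)=O(\lambda^m)$ on $S_Z$. So (III) persists. ∎

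After the last round $R[t]$ is empty. We have obtained a model and a monotone map $h$ such that
$$Fh=hM\ \text{ on }X,\qquad h(E)\text{ meets every round $r$-disc}.\tag{6}$$

## 7. Proof of Theorem A

### The Peano curve

The map $M|_E$ is a covering of degree $D$. So there is a continuous map $\tau:E\to\mathbb T$ of degree one, whose fibres are points or arcs, with $\tau M=D\tau$. On universal covers it is $\lim D^{-k}\widetilde M^k$. The map $M$ sends each fibre of $\tau$ homeomorphically onto a fibre.

Divide $E$ into $p$ arcs whose $h$-images have diameter less than $r$. If $I$ is a fibre of $\tau$, then $M^k(I)$ is a union of at most $p+1$ subarcs of these. By (6) and (S), $\operatorname{diam}h(I)\le(p+1)C\lambda^{nk}$ for all $k$. Hence $h|_E=\gamma\tau$ for a continuous map $\gamma$ with $\gamma(Dt)=F(\gamma(t))$.

Lemma 2.1, applied to small discs, shows that $M$ maps $h^{-1}(x)$ onto $h^{-1}(F(x))$. Since $M^{-1}(E)=E$, this gives
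$$\gamma(\{s:Ds=t\})=F^{-1}(\gamma(t)).\tag{7}$$
So $\gamma(\mathbb T)$ is backward invariant. By (6) it meets all pullbacks of round $r$-discs under iterates of $F$. It is therefore dense, and $\gamma$ is onto.

Choose $0<\eta<1$ so that arcs of length $\eta$ have $\gamma$-images of diameter less than $r$. Let $t_1,\dots,t_q$ be distinct points of $\gamma^{-1}(x)$. For large $k$, the arcs $I_i$ of length $\eta D^{-k}$ centred at $t_i$ are disjoint. Their $\gamma$-images lie in the component $B$ of $F^{-k}(B(F^k(x),r))$ containing $x$. By Lemma 2.1 and (S), $M^k$ has degree at most $L$ on $h^{-1}(B)$. So the arcs $D^kI_i$ cover each point of $\mathbb T$ at most $L$ times, and $q\le L/\eta$. Thus the fibres of $\gamma$ have bounded cardinality.

### The two laminations

A *white piece* is a component of $h^{-1}(x)\cap X_+$ for some $x$. Black pieces are defined similarly. Each fibre of $h$ is a continuum meeting $E$, so by boundary bumping every piece meets $E$. Each fibre therefore consists of finitely many pieces.

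Write $s\sim_+t$ if $\tau^{-1}(s)$ and $\tau^{-1}(t)$ lie in the same white piece, and define $\sim_-$ using black pieces. Since each fibre is a connected finite union of closed pieces,
$$\sim_+\text{ and }\sim_-\text{ generate the relation }\gamma(s)=\gamma(t).\tag{8}$$

We check the hypotheses of (K) for $\sim_+$. The same proof applies to $\sim_-$.

*Classes are finite and unlinked, and the relation is closed.* Finiteness was shown above. Distinct white pieces are disjoint continua in a closed disc, so their classes are unlinked. A Hausdorff limit of white pieces lies in a white piece, which gives closedness.

*Classes map onto classes.* A white piece $K'$ maps into a white piece $K$. It is a component of $M^{-1}(K)$, since $F$ has finite fibres. The map $M:X_+\to X_+$ is open, so it maps every component of the preimage of a continuum onto that continuum [Wh]. Hence $M(K')=K$.

*Successors are respected.* A fibre of $h$ and the disc $X_+$ have connected complements, and these complements intersect. So their intersection does not separate $X$, and neither does its component $K$. Take a small Jordan neighbourhood of $K$ whose boundary avoids the critical values of $M$ and is transverse to $E$. Let $\Omega$ be the closure of the component of its intersection with $X_+$ that contains $K$. This is a closed disc.

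Let $\Omega'$ be the component of $M^{-1}(\Omega)$ containing $K'$. It is a closed disc too, because a hole would lie in $X_+$ and map onto $X\setminus\Omega$. If the neighbourhood is small, $\Omega'$ contains no other component of $M^{-1}(K)$. Then $M:\partial\Omega'\to\partial\Omega$ is an orientation-preserving covering under which the preimage of $K\cap E$ is $K'\cap E$. The cyclic orders of these sets on the two boundaries agree with their cyclic orders on $E$. The claim follows.

*Any two distinct classes are separated by a third.* Let $A\ne B$ be classes, with pieces $K_A,K_B$. Let $I_1,I_2$ be the two components of $\mathbb T\setminus(A\cup B)$ having one endpoint in each class. Neither piece separates $\tau^{-1}(I_1)$ from $\tau^{-1}(I_2)$ in the disc $X_+$. By the Phragmén–Brouwer property, their disjoint union does not either. So one component $O$ of $X_+\setminus(K_A\cup K_B)$ contains both arcs. It contains no other point of $E$, since the remaining arcs are cut off by $K_A$ or $K_B$.

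The set $O$ is a union of white pieces, each meeting $\tau^{-1}(I_1)$ or $\tau^{-1}(I_2)$. For each $i$, the union of those meeting $\tau^{-1}(I_i)$ is nonempty and closed in $O$. As $O$ is connected, some piece meets both arcs, and its class separates $A$ from $B$.

Consequently any two points of $\mathbb T/\!\sim_+$ are separated by a third point, and this space contains no simple closed curve.

### The polynomials

Let $P$ be the polynomial that (K) provides for $\sim_+$, and let $J$ be its Julia set. For a class $A$, let $J_A$ be the union of the impressions $\operatorname{Imp}(t)$, $t\in A$. These sets are disjoint continua covering $J$.

Define $\Pi:J\to\widehat{\mathbb C}$ by $\Pi=\gamma(t)$ on $\operatorname{Imp}(t)$. Impressions vary upper semicontinuously and $P(\operatorname{Imp}(t))=\operatorname{Imp}(Dt)$. So $\Pi$ is continuous and $\Pi P=F\Pi$. By (7), $\Pi$ maps $P^{-1}(y)$ onto $F^{-1}(\Pi(y))$ for each $y\in J$.

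**Claim.** *Let $z,z'\in J$ satisfy $P(z)=P(z')$ and $\Pi(z)=\Pi(z')$. If $z\ne z'$, or if $z=z'$ is critical for $P$, then $\Pi(z)$ is critical for $F$.*

Every nonempty relatively open subset of $J$ eventually covers $J$, so the fibres of $\Pi$ are nowhere dense. Choose $y_k\to P(z)$ in $J$ with $\Pi(y_k)\notin V$. Then $\Pi$ maps $P^{-1}(y_k)$ onto a set of $D$ points, hence bijectively. There are distinct preimages $z_k\to z$ and $z_k'\to z'$ of $y_k$. Their $\Pi$-images are distinct, converge to $\Pi(z)$, and have the same $F$-image. This proves the claim.

Suppose $P$ has a bounded Fatou component. By Sullivan's theorem and the absence of Siegel discs, some periodic bounded component $U$ contains a critical point.

The boundary $\partial U$ lies in a single $J_A$. For suppose it meets both $J_A$ and $J_B$, and let $A'$ be a class separating $A$ from $B$. The continuum $J_{A'}$ together with its external rays separates the rays of $A$ from those of $B$ in $\mathbb C$. But it misses the connected set formed by $U$, $J_A$, $J_B$ and the rays of $A$ and $B$. This is impossible.

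Thus $\Pi(\partial U)$ is a single point, periodic under $F$. Since $P|_U$ has degree at least two, $P$ is not injective on $\partial U$. By the claim, this periodic point is critical. But $F$, like $f$, has no recurrent critical point. So $P$ has no bounded Fatou component, and in particular no parabolic cycle.

By the claim, $\Pi$ sends critical points of $P$ to critical points of $F$. Hence no critical point of $P$ is recurrent, and $J$ is locally connected by (LC). Impressions are therefore points, and the Carathéodory loop of $P_+:=P$ induces exactly $\sim_+$. The filled Julia set $K_+=J\cong\mathbb T/\!\sim_+$ is a dendrite.

Apply the same argument to the reflection of $\sim_-$ under $t\mapsto-t$, using the curve $\gamma(-t)$. It gives a polynomial $P_-$ with the same properties, for which $\sigma_-(-s)=\sigma_-(-t)$ if and only if $s\sim_-t$.

The rules $\sigma_+(t)\mapsto\gamma(t)$ and $\sigma_-(-t)\mapsto\gamma(t)$ define a continuous surjection $K_+\sqcup K_-\to\widehat{\mathbb C}$ that semiconjugates $P_+\sqcup P_-$ to $F$. By (8), its fibres are exactly the classes of the mating relation. It therefore induces a continuous bijection from the compact quotient onto $\widehat{\mathbb C}$. This is a homeomorphism conjugating the mating to $F$. ∎

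**Remark.** Holomorphy of $f$ was used only to obtain (S). The conclusion of Theorem A therefore holds for every branched covering of $\widehat{\mathbb C}$ of degree at least two that has no recurrent critical point and satisfies (S) in the spherical metric.

## 8. Proof of Proposition B

Let
$$f(z)=\frac{z(z+\mu)}{\mu z+1},$$
where $|\mu|=1$, $\mu$ is not a root of unity, and $\liminf_k|\mu^k-1|^{1/2^k}=0$. Both $0$ and $\infty$ are fixed with multiplier $\mu$. By Cremer's theorem [Mi, §11], neither is linearizable. By Shishikura's inequality [S1], there is no other non-repelling cycle and no Herman ring. Sullivan's theorem then gives $J(f)=\widehat{\mathbb C}$.

Suppose $F=f^n$ is a mating, and let $\gamma:\mathbb T\to\widehat{\mathbb C}$ be induced by $\sigma_+$. Every nonempty open set eventually covers $\widehat{\mathbb C}$ under $F$. So neither polynomial has a bounded Fatou component, and $\gamma$ is onto. Finite chains of rays with common landing points lift under the polynomials, so (7) holds.

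The proof of the claim in §7 now applies with $\mathbb T$, $t\mapsto Dt$ and $\gamma$ in place of $J$, $P$ and $\Pi$. Since $0$ is not critical for $F$, multiplication by $D$ is injective on $\gamma^{-1}(0)$. By (7), it is a homeomorphism of this compact set onto itself. It is locally expanding, so the set is finite [Mi, §18].

An $F$-orbit that stays sufficiently near $0$ lifts to an orbit staying near this finite invariant set. By expansion, the lifted orbit lies in the set. Thus $0$ is topologically repelling for $F$, and hence repelling [Mi, §8]. This contradicts $|\mu|=1$. ∎
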